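\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}

\begin{document}

\title{Changing crossings in two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that changing any nonempty proper set of crossings in a reduced alternating diagram of a hyperbolic two-bridge link strictly lowers the volume. This proves a conjecture of Champanerkar, Kofman and Purcell for all two-bridge links. The analogous inequality holds for punctured-torus bundles, and we also find the two-bridge link of largest volume for each crossing number. The proof compares the volume functionals of different triangulations by means of a minimum principle.
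\end{abstract}

\maketitle

\section{Introduction}

A connected link projection with $c$ double points carries $2^c$ diagrams, two of which are alternating. These two tend to represent the most complicated links. If the projection is reduced, they realize the crossing number $c$. They also have the largest determinant, because the determinant is a signed count of spanning trees, in which all signs agree for an alternating diagram. Champanerkar, Kofman and Purcell \cite{ckp} conjectured that hyperbolic volume, like the determinant, drops under crossing changes. We consider the problem in its strong form, where any number of crossings may be changed at once.

\begin{question}\label{q}
Let $D$ be a reduced alternating diagram of a hyperbolic link $K$, and let $K'$ be obtained by changing some, but not all, of the crossings of $D$. Is the volume of $K'$ less than the volume of $K$?
\end{question}

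The volume of an alternating link is known up to a bounded factor in terms of the number $n$ of twist regions, by work of Lackenby \cite{lackenby} and of Agol, Storm and Thurston \cite{ast}. For two-bridge links, Gu\'eritaud and Futer \cite{gf} proved the finer estimate
$$2v_3\,n-2.7066<\vol(K)<2v_8\,(n-1),$$
where $v_3$ and $v_8$ are the volumes of the regular ideal tetrahedron and octahedron. When a twist region is very long, the effect of lengthening it further is given by the asymptotic formula of Neumann and Zagier \cite{nz}.

Such estimates do not decide Question \ref{q}, even for two-bridge links, because the two volumes can be extremely close. Take a diagram with two twist regions, of $a$ and $b$ crossings, and change all crossings of the second one. For $a=b=4$ this turns the knot $8_3$, of volume $5.23\ldots$, into the knot $7_4$, of volume $5.13\ldots$. As $a$ and $b$ grow, both volumes tend to $2v_8$. Moreover, the alternating diagram of the new link has \emph{more} twist regions than the original one.

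In this paper we answer Question \ref{q} positively for every two-bridge link, with no condition on the number or the lengths of the twist regions. We do not settle it for other alternating links. We also prove the corresponding statement for punctured-torus bundles, and show that in both families the volume is a strictly increasing function of the continued fraction coefficients.

Our starting point is the theorem of \cite{gf} that the volume of these manifolds is the maximum of a concave function on an explicit polytope of dihedral angles. That theorem applies the method of Casson and Rivin \cite{rivin} to the triangulations of Floyd and Hatcher \cite{fh} and of Sakuma and Weeks \cite{sw}. To prove $\vol(K')<\vol(K)$, it is therefore enough to convert the optimal angles for $K'$ into angles for $K$ with a larger volume. When crossings simply cancel, one can do this by splitting an angle in two. The delicate case is a change of handedness between adjacent twist regions, as in the example above. There we must modify the angles along an entire twist region, and we do not give a formula for the new ones. Instead, we regard the best volumes of the old and new regions as functions of two boundary angles, and minimize their difference. At a nondegenerate minimum, a certain complex trace attached to the old region would be the conjugate of the one attached to the new region. But both traces lie in the upper half-plane. The minimum is thus attained in a degenerate situation, where the comparison can be made by hand.

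Section \ref{statement} contains the statements. In Section \ref{polytope} we recall the polytope of angles and reduce the theorems to three moves on words in two letters. Section \ref{chains} locates the trace of a twist region, and Section \ref{reflection} derives the comparison inequality. The three moves are treated in Section \ref{moves}.

\section{The main result}\label{statement}

For a link $K\subset \mathbb{S}^3$, let $\vol(K)$ be the volume of $\mathbb{S}^3\smallsetminus K$ if this manifold is hyperbolic, and $0$ otherwise. For $\varphi\in SL_2(\mathbb{Z})$, define $\vol(\varphi)$ in the same way, using the punctured-torus bundle with monodromy $\varphi$. This bundle is hyperbolic exactly when $|\operatorname{tr}\varphi|>2$, and $\vol(\pm\varphi^k)=k\vol(\varphi)$ for $k\geq 1$. Put
$$R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

\begin{theorem}\label{main}
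\emph{(i)} Let $D$ be a reduced alternating diagram of a hyperbolic two-bridge link $K$. If $K'$ is obtained by changing a nonempty proper set of crossings of $D$, then $\vol(K')<\vol(K)$.

\emph{(ii)} If $a_1,\dots,a_{2n}$ are nonzero integers, not all of the same sign, then
$$\vol\left(R^{a_1}L^{a_2}\cdots L^{a_{2n}}\right)<\vol\left(R^{|a_1|}L^{|a_2|}\cdots L^{|a_{2n}|}\right).$$
\end{theorem}

Call a sequence $a=(a_1,\dots,a_n)$ of positive integers \emph{admissible} if $n\geq 2$ and $a_1,a_n\geq 2$. Let $K(a)$ be the two-bridge link whose standard alternating $4$--plat diagram has twist regions of $a_1,\dots,a_n$ crossings, in that order. Up to mirror image, these are exactly the hyperbolic two-bridge links. The crossing number of $K(a)$ is $a_1+\dots+a_n$.

\begin{theorem}\label{monotone}
\emph{(i)} Let $a,a'$ be admissible. Suppose $a$ is obtained from $a'$ by adding $1$ to an entry, or by replacing an entry with two consecutive entries of the same sum. Then $\vol(K(a'))<\vol(K(a))$.

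\emph{(ii)} Let $\varphi$ be a positive word in $R,L$ containing both letters. Inserting a letter $R$ or $L$ anywhere in this word strictly increases $\vol(\varphi)$.
\end{theorem}

\begin{corollary}\label{extremal}
Let $c\geq 4$, and let $F_c=K(2,1,\dots,1,2)$, with $c-4$ entries equal to $1$. Up to mirror image, $F_c$ is the unique link of largest volume among two-bridge links with at most $c$ crossings. It is also the unique link of smallest volume among the $K(a_1,\dots,a_n)$ with $n\geq c-2$.
\end{corollary}

\section{The polytope of angles}\label{polytope}

\subsection{Walks and patterns}
The edges of the Farey tessellation of the hyperbolic plane are the images of $e=\{0,\infty\}$ under $SL_2(\mathbb{Z})$. A \emph{walk} is a sequence $(e_i)$ of Farey edges such that $e_{i-1}$ and $e_i$ are always distinct sides of a Farey triangle $\tau_i$. Their common vertex $p_i$ is the \emph{pivot}. To each edge $e_i$ that has two neighbors in the walk, we assign a letter
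$$t_i=\ff \ \text{ if } p_i=p_{i+1},\qquad\qquad t_i=\hh\ \text{ if } p_i\neq p_{i+1}$$
(for ``fan'' and ``hinge''). We write $\bar\ff=\hh$ and $\bar\hh=\ff$. The walk has a \emph{fold} at $e_i$ if $\tau_i=\tau_{i+1}$.

A word $X_1^{\varepsilon_1}\cdots X_N^{\varepsilon_N}$, with $X_i\in\{R,L\}$ and $\varepsilon_i=\pm1$, defines the walk $e_i=X_1^{\varepsilon_1}\cdots X_i^{\varepsilon_i}(e)$. Up to the action of $SL_2(\mathbb{Z})$, every finite walk arises in this way. Since $R^{\pm1}(e)=\{\pm1,\infty\}$ and $L^{\pm1}(e)=\{0,\pm1\}$, we have
\begin{equation}\label{dictionary}
t_i=\ff \iff X_i=X_{i+1},\qquad\quad e_i\text{ is a fold}\iff \varepsilon_i\neq\varepsilon_{i+1}.
\end{equation}
In particular, the letters $t_i$ do not depend on the signs.

Let $\varphi\in SL_2(\mathbb{Z})$ be the product of the word. Repeating the word gives a bi-infinite walk with $e_{i+N}=\varphi(e_i)$, which we call a walk \emph{for $\varphi$}. Its \emph{pattern} is the cyclic word $t_1\cdots t_N$. It is \emph{reduced} if it has no fold.

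We use the classical description of two-bridge links by pairs of slopes (see \cite{sw} or the appendix of \cite{gf}). Such a link $K$ is a union of two trivial tangles, of slopes $r_-,r_+\in\mathbb{Q}\cup\{\infty\}$. Each crossing of a standard $4$--plat diagram acts on slopes by $R^{\pm1}$ or $L^{\pm1}$. The letter depends only on the projection, changing the crossing reverses the sign, and the diagram is alternating exactly when all signs agree. Thus such a diagram with $N$ crossings corresponds to a walk $e_0,\dots,e_N$ with $r_-\in e_0$ and $r_+\in e_N$. We call any walk with this property a walk \emph{for $K$}. Its \emph{pattern} is the linear word $t_2\cdots t_{N-2}$, which is empty if $N\leq 3$. It is \emph{reduced} if $N=0$, or if it has no fold and $r_-\notin e_1$ and $r_+\notin e_{N-1}$. The standard diagram of $K(a)$ gives a reduced walk, with pattern
\begin{equation}\label{patternofa}
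\ff^{\,a_1-2}\,\hh\,\ff^{\,a_2-1}\,\hh\cdots\hh\,\ff^{\,a_{n-1}-1}\,\hh\,\ff^{\,a_n-2}.
\end{equation}
A link or bundle is hyperbolic exactly when the pattern of a reduced walk for it contains the letter $\hh$.

\subsection{Volume maximization}
Let $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$. For $0\leq\xi\leq b\leq\pi$, the ideal tetrahedron with dihedral angles $\xi$, $b-\xi$, $\pi-b$ has volume
$$T(\xi,b)=\Lambda(\xi)+\Lambda(b-\xi)+\Lambda(\pi-b).$$
The following properties are standard \cite{rivin,gf}.

\begin{fact}\label{tetra}
The function $T$ is continuous, concave and nonnegative, and vanishes exactly when one of the three angles does. One has $T(\xi,b)=T(b-\xi,b)$, and $T(\cdot,b)$ is strictly concave for $0<b<\pi$. Along a segment going from a point where exactly one angle vanishes to a point where none does, the initial derivative of $T$ is $+\infty$.
\end{fact}

To a letter and three real parameters $(a,b,c)$, we attach the tetrahedron with angles $\xi$, $b-\xi$, $\pi-b$, where
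\begin{equation}\label{angles}
\xi=\frac{a+c}{2}\ \text{ for the letter }\ff,\qquad\quad \xi=\frac{a+b-c}{2}\ \text{ for the letter }\hh.
\end{equation}

\begin{observation}\label{switch}
The unordered triple of angles is unchanged if we change the letter and, at the same time, either replace $a$ by $b-a$ or replace $c$ by $b-c$. We call this \emph{switching} the tetrahedron on the left or on the right, respectively.
\end{observation}

From now on, a \emph{pattern} is any linear or cyclic word $t=t_1\cdots t_m$ in $\ff,\hh$. Given real numbers $w_1,\dots,w_m$, put $w_0=w_{m+1}=\pi$ if $t$ is linear, and read indices modulo $m$ if $t$ is cyclic. The $i$-th tetrahedron has letter $t_i$ and parameters $(w_{i-1},w_i,w_{i+1})$. Let $\Theta(t)$ be the compact polytope of those $w$ for which all angles are nonnegative. It contains $(\pi,\dots,\pi)$. Let $\V(w)$ be the sum of the volumes of the $m$ tetrahedra, and put
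$$V(t)=\max_{\Theta(t)}\V.$$
We rely on the following result of \cite{gf}, due to Gu\'eritaud for bundles and to Futer (in the appendix) for links. In the link case, each of our tetrahedra stands for two congruent tetrahedra of the triangulation.

\begin{fact}\label{gf}
Let $t$ be the pattern of a reduced walk for $\varphi$ or for $K$, and suppose $t$ contains $\hh$. Then all angles are positive at every maximum point of $\V$ on $\Theta(t)$, and
\begin{equation}\label{volumes}
\vol(\varphi)=V(t),\qquad\text{respectively}\qquad \vol(K)=2V(t).
\end{equation}
\end{fact}

We add two remarks. First, if $t$ contains no $\hh$, then every $w\in\Theta(t)$ is a concave sequence which is periodic, or is maximal at both ends. It is therefore constant, and $V(t)=0$. So (\ref{volumes}) holds in this case too.

Second, let $t$ be cyclic. Averaging over shifts and using concavity, we get $V(t^k)=kV(t)$, so a maximum point for $t$ repeats to a maximum point for $t^2$. Every linear pattern, and every cyclic pattern with an even number of $\hh$'s, comes from a reduced walk. Hence the positivity statement of Fact \ref{gf} holds for \emph{all} patterns containing $\hh$.

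\subsection{Three moves}
Consider the following moves on patterns.
\begin{enumerate}[(A)]
\item Erase a letter $\ff$.
\item Change a letter $\hh$ to $\ff$.
\item Replace three consecutive letters $x\,\hh\,y$ by $\bar x\,\bar y$.
\end{enumerate}
Combining (B) and (A), one can erase any letter.

\begin{proposition}\label{key}
If $t$ contains $\hh$ and $t'$ is obtained from $t$ by one move, then $V(t')<V(t)$.
\end{proposition}

Let us explain why this implies the results of Section \ref{statement}. A pattern without $\hh$ stays so under moves. Therefore no move increases $V$, and any nonempty sequence of moves starting from a pattern containing $\hh$ decreases it strictly.

By (\ref{patternofa}), the two operations in Theorem \ref{monotone}(i) are inverse to (A) and (B). The operation in Theorem \ref{monotone}(ii) inserts an $\ff$ or replaces $\ff$ by $\hh\hh$, so it can also be undone by moves. This gives Theorem \ref{monotone}. The pattern of $F_c$ is $\hh^{c-3}$. Moves (A) and (B) lead from it to any other pattern of length at most $c-3$, and lead to it from any other pattern with at least $c-3$ letters $\hh$. This gives Corollary \ref{extremal}. For Theorem \ref{main}, we need to remove folds.

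\begin{lemma}\label{unfold}
Consider a walk which is not reduced, either for a link, or for some $\varphi$ with period $N\geq4$. Then there is a shorter walk for the same link or the same $\varphi$, whose pattern is obtained from the original pattern $t$ by moves. At least one move is used if $t$ is nonempty.
\end{lemma}

\begin{proof}
Suppose there is a fold at $e_i$. In the periodic case, the following deletions are made in each period.

If $t_i=\ff$, then $e_{i+1}=e_{i-1}$, and we delete $e_i$ and $e_{i+1}$. The letters $t_{i-1}\,\ff\,t_{i+1}$ are replaced by one letter, which is $\ff$ if $t_{i-1}=t_{i+1}$ and $\hh$ otherwise. In both cases this amounts to erasing two of the three letters.

If $t_i=\hh$, then $e_{i-1},e_i,e_{i+1}$ are the three sides of a triangle, and we delete $e_i$. The new pivot $e_{i-1}\cap e_{i+1}$ differs from both $p_i$ and $p_{i+1}$. So the letters of $e_{i-1}$ and $e_{i+1}$ both change, and we have performed move (C).

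It remains to look at the ends of a walk for a link. We may assume $N\geq4$, since otherwise all patterns are empty. By symmetry it suffices to treat the end at $e_0$. If $r_-\in e_1$, we delete $e_0$, which erases the first letter of $t$. Removing a fold at $e_1$, or a fold with letter $\ff$ at $e_2$, also just erases initial letters of $t$. Removing a fold with letter $\hh$ at $e_2$ erases $t$ if $N=4$. Otherwise it replaces the initial letters $\hh\,t_3$ by $\bar t_3$. For this we erase $t_3$, and then apply (B) if $t_3$ was $\hh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{key}]
(i) By \cite{mt}, a sequence of flypes takes $D$ to the standard diagram of some $K(a)$ or to its mirror image. A flype can be performed whatever the signs of the crossings. It therefore gives a bijection between the diagrams over the two projections, which preserves link types and the property of being alternating. So we may assume $D$ is standard, with pattern $t$. By (\ref{dictionary}), the diagram of $K'$ gives a walk with the same pattern $t$ and at least one fold. Applying Lemma \ref{unfold} repeatedly, we reach a reduced walk for $K'$, whose pattern $t'$ is obtained from $t$ by a nonempty sequence of moves. Thus $\vol(K')=2V(t')<2V(t)=\vol(K)$.

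(ii) Let $\varphi$ be the product on the left. We may assume $|\operatorname{tr}\varphi|>2$. Repeating the word multiplies both sides by the same integer, so we may also assume that $|\operatorname{tr}\varphi|$ exceeds the absolute traces of all words of length at most $3$. Every walk for $\varphi$ then has period at least $4$, and we conclude as in (i).
\end{proof}

The rest of the paper is devoted to Proposition \ref{key}.

\section{The trace of a chain}\label{chains}

We now study a run of tetrahedra with letter $\ff$, whose outermost parameters are allowed to be negative.

\begin{definition}
A \emph{chain} of length $n\geq1$ is a real sequence $w=(w_0,\dots,w_{n+1})$ such that the numbers
$$\xi_j=\frac{w_{j-1}+w_{j+1}}{2},\qquad \eta_j=w_j-\xi_j,\qquad \pi-w_j\qquad\quad(1\leq j\leq n)$$
are nonnegative. Its volume is $\V(w)=\sum_{j=1}^nT(\xi_j,w_j)$. It \emph{starts} with $(w_0,w_1)$ and \emph{ends} with $(w_n,w_{n+1})$. It is \emph{positive} if all $\xi_j$ and $\eta_j$ are positive and $w_j<\pi$ for $1\leq j<n$.
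\end{definition}

A chain is a concave sequence. Throughout this section and the next, all chains end with the same pair $(\beta,\gamma)$, which satisfies
\begin{equation}\label{ending}
0<\beta\leq\pi,\qquad\quad 0<\delta:=\beta-\gamma\leq\pi.
\end{equation}
The value $\beta=\pi$ will serve for the ends of a linear pattern. In that case the last term of $\V$ is identically zero. We regard $\V$ as a function of $w_0,\dots,w_{n-1}$. It is concave, and smooth near any positive chain. We write $\partial_j=\partial/\partial w_j$.

\begin{lemma}\label{lengthen}
Let $w$ be a chain of length $n$ with $w_0\leq w_1$. There is a chain $w'$ of length $n+1$, with the same start, such that $\V(w')\geq\V(w)$. Either this inequality is strict, or some angle of $w'$ vanishes.
\end{lemma}

\begin{proof}
The sequence $w$ attains its maximum at some index $j$ with $1\leq j\leq n$. Repeat the term $w_j$. The $j$-th tetrahedron is replaced by two tetrahedra, in which $\eta_j$ is replaced by
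$$\eta'=\tfrac12(w_j-w_{j-1})\geq 0\qquad\text{and}\qquad\eta''=\tfrac12(w_j-w_{j+1})\geq0.$$
The others are unchanged. Since $\eta'+\eta''=\eta_j\leq w_j$, the result is a chain. The function $T(\cdot,w_j)$ is concave and vanishes at $0$, so $T(\eta',w_j)+T(\eta'',w_j)\geq T(\eta_j,w_j)$. The inequality is strict unless $\eta'\eta''=0$ or $w_j=\pi$.
\end{proof}

\begin{lemma}\label{interior}
Let $\mathcal{C}$ be a convex set of chains of length $n\geq2$ which contains a positive chain. Suppose that $w$ maximizes on $\mathcal{C}$ the sum of $\V$ and an affine function, and that $0<w_1<\pi$. Then $w$ is positive.
\end{lemma}

\begin{proof}
By concavity, $w_1,\dots,w_n$ are positive. If $\beta=\pi$, then $0\leq\gamma<\pi$, so $\xi_n$ and $\eta_n$ are positive, and we leave the last tetrahedron out of the discussion.

Move from $w$ towards a positive chain of $\mathcal{C}$. No term of $\V$ has initial derivative $-\infty$, since degenerate tetrahedra have volume $0$ and $T\geq0$. By Fact \ref{tetra} and maximality, no tetrahedron of $w$ has exactly one vanishing angle.

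Suppose $w_j=\pi$ for some $1\leq j<n$, and take the first such $j$. Then $j\geq2$ and $0<\xi_j<\pi$, so exactly one angle of the $j$-th tetrahedron vanishes, which is impossible. Hence $0<w_j<\pi$ for every tetrahedron under discussion. Such a tetrahedron has at most one vanishing angle, and therefore none.
\end{proof}

\begin{lemma}\label{trace}
Let $w$ be a positive chain of length $n\geq2$, with $w_0<0$ and $\partial_j\V(w)=0$ for $2\leq j\leq n-1$. Put
$$y_0=e^{\partial_1\V(w)},\qquad y_1=e^{-\partial_0\V(w)},\qquad Y_j=y_j\,e^{i(\pi-w_j)/2}\quad(j=0,1).$$
Then the number
$$Q(w)=\frac{Y_0^2+Y_1^2-1}{Y_0Y_1}$$
has positive imaginary part.
\end{lemma}

The formula for $Q$ is a normalized form of the Markoff identity for traces in a punctured-torus group (see \cite{bowditch}), with $Q$ playing the role of the trace of the pivot curve. The proof does not use this interpretation.

\begin{proof}
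For $1\leq j\leq n$, put
$$y_j=\sqrt{\frac{\sin\xi_j}{\sin\eta_j}}>0,\qquad\quad k_j=\frac{\sin w_j}{\sin\eta_j}\geq0.$$
The $j$-th term of $\V$ has derivative $-\log y_j$ with respect to $w_{j\pm1}$, and derivative $\log k_j$ with respect to $w_j$, whenever these are among the variables. So the two definitions of $y_1$ agree, and $k_1=y_0y_2$. The hypothesis says that $k_j=y_{j-1}y_{j+1}$ for $2\leq j\leq n-1$. Define $y_{n+1}=k_n/y_{n-1}\geq0$, so that this relation holds for all $1\leq j\leq n$.

Now set $Y_j=y_je^{i(\pi-w_j)/2}$ for $0\leq j\leq n+1$. The identity
$$e^{-i\eta}\sin\xi+e^{i\xi}\sin\eta=\sin(\xi+\eta)$$
gives, for $1\leq j\leq n$,
$$Y_j^2-1=-\frac{e^{-iw_j}\sin\xi_j+\sin\eta_j}{\sin\eta_j}=-k_je^{-i\xi_j}=Y_{j-1}Y_{j+1}.$$
Let $Q_j=(Y_{j-1}+Y_{j+1})/Y_j$. By the last relation, $Q_1=Q(w)$. For $1\leq j<n$, it also shows that both $Q_j$ and $Q_{j+1}$ equal $(Y_j^2+Y_{j+1}^2-1)/(Y_jY_{j+1})$. Hence $Q_j=Q(w)$ for all $1\leq j\leq n$, and
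$$y_j\operatorname{Im}Q(w)=y_{j-1}\sin\frac{w_j-w_{j-1}}{2}+y_{j+1}\sin\frac{w_j-w_{j+1}}{2}.$$
Take for $j$ the first index at which $w$ is maximal. Then $1\leq j\leq n$, because $w_0<0$ and $\gamma<\beta$. All terms of $w$ lie in $(-\pi,\pi]$, since $\xi_1,\xi_n>0$. So the first summand on the right is positive and the second is nonnegative.
\end{proof}

\section{The reflection inequality}\label{reflection}

This section contains the main step of the proof.

\begin{proposition}\label{reflect}
Let $w^\circ$ be a positive chain of length $n$, starting with $(-s^\circ,v^\circ)$, where $s^\circ\geq0$.
\begin{enumerate}[\upshape(i)]
\item There is a chain $w'$ of length $n+1$, starting with $(-v^\circ,s^\circ)$, such that $\V(w')\geq\V(w^\circ)$. Either this inequality is strict, or an angle of the first tetrahedron of $w'$ vanishes.
\item If $s^\circ>v^\circ$, there is a chain $w'$ of length $n$, starting with $(-v^\circ,s^\circ)$, such that $\V(w')>\V(w^\circ)$.
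\end{enumerate}
\end{proposition}

We prove both parts together. Let $n'=n+1$ in case (i) and $n'=n$ in case (ii). Write the start of a chain $w$ of length $n$ as $(-s,v)$. Then $\xi_1\geq0$ means that
\begin{equation}\label{first}
s\leq w_2.
\end{equation}
Let $\mathcal{C}$ be the compact polytope of chains of length $n$ with $s\geq0$ in case (i), and with $s\geq v$ in case (ii). It contains $w^\circ$. A \emph{companion} of $w\in\mathcal{C}$ is a chain of length $n'$ starting with $(-v,s)$. We call $w\in\mathcal{C}$ \emph{ordinary} if
$$0<s<\pi,\qquad 0<v<w_2,\qquad\text{and, in case (ii),}\quad s>v.$$

\begin{claim}\label{special}
If $w\in\mathcal{C}$ is not ordinary, it has a companion of volume at least $\V(w)$.
\end{claim}

\begin{proof}
In case (ii), the inequality $w_2\leq v$ forces $s=v$ by (\ref{first}), and so does $s=0$. Hence one of the following four situations occurs. If $n=1$, then $w_2=\gamma<\beta=v$, so we may assume $n\geq2$ in the last two.

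(a) \emph{Case (i), with $s=0$ or $w_2\leq v$.} Take $(-v,s,v,w_2,\dots,w_{n+1})$. Its first tetrahedron has $\xi=0$. Its second one has $\xi'=\frac12(w_2+s)$, and replaces the first tetrahedron of $w$, where $\xi_1=\frac12(w_2-s)$. If $s=0$, these agree. If $w_2\leq v$, then $\xi_1\leq\xi'\leq v-\xi_1$, so $T(\xi',v)\geq T(\xi_1,v)$ by symmetry and concavity. The remaining tetrahedra are those of $w$.

(b) \emph{Case (ii), with $s=v$.} Take $w$ itself.

(c) \emph{$v=0$.} Then $\xi_1=0$ and $w_2=s$. The chain $(w_1,\dots,w_{n+1})$ has length $n-1$ and volume $\V(w)$, and starts with $(0,s)=(-v,s)$. Apply Lemma \ref{lengthen} once or twice.

(d) \emph{$s=\pi$.} Then $w_2=\pi$ and $\xi_1=0$, so the first two tetrahedra of $w$ have volume zero. Take $(-v,\pi,\pi,\pi,w_3,\dots,w_{n+1})$ in case (i), and $(-v,\pi,\pi,w_3,\dots,w_{n+1})$ in case (ii). These are chains of volume $\V(w)$.
\end{proof}

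\begin{claim}\label{room}
If $w\in\mathcal{C}$ is ordinary, it has a positive companion.
\end{claim}

\begin{proof}
Here $n\geq2$. Put $\sigma=s+v$ and $N=n'-1\geq1$. Concavity of $w$ gives
$$w_j\leq v+(j-1)\sigma\qquad\text{and}\qquad w_j\leq\beta+(n-j)\delta.$$
In both cases $v+(n-1)\sigma<s+N\sigma$. Using also (\ref{first}) and $\xi_n\geq0$, we obtain
\begin{equation}\label{bounds}
\begin{array}{c}
\beta<s+N\sigma,\qquad\quad -\gamma\leq w_{n-1}<s+(N-1)\sigma,\\[1mm]
s\leq w_2\leq\beta+(N-1)\delta.
\end{array}
\end{equation}
Consider the concave sequence
$$Z_j=\min\{\pi,\ s+j\sigma,\ \beta+(N-j)\delta\}\qquad(0\leq j\leq N).$$
We have $v<w_2\leq\pi$ and $-\gamma=\delta-\beta<\min\{\pi,\beta+\delta\}$. With (\ref{bounds}), this shows that
$$Z_0=s,\qquad Z_N=\beta,\qquad Z_1>v,\qquad Z_{N-1}>-\gamma.$$
Let $(A_j)$ be the affine sequence with $A_0=s$ and $A_N=\beta$. By (\ref{bounds}) and $s<\pi$, we have $A_j<Z_j$ for $0<j<N$. For small $\varepsilon>0$, put
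$$z_j=(1-\varepsilon)Z_j+\varepsilon A_j+\varepsilon^2j(N-j).$$
This sequence is positive and strictly concave, with $z_0=s$ and $z_N=\beta$. It satisfies $z_j<Z_j$ for $0<j<N$, and hence $z_j<\pi$ for $j<N$. Moreover
$$v<z_1<s+\sigma\qquad\text{and}\qquad-\gamma<z_{N-1}<\beta+\delta,$$
where for $N=1$ the upper bounds come directly from (\ref{bounds}). These four inequalities say that the angles $\xi,\eta$ are positive in the first and last tetrahedra of $(-v,z_0,\dots,z_N,\gamma)$. This sequence is therefore a positive companion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reflect}]
If $n=1$, then $s^\circ<\gamma<v^\circ$. So (ii) is void, and (i) follows from situation (a) above. Assume $n\geq2$.

Let $P$ be the polygon of all pairs $(s,v)$ coming from chains in $\mathcal{C}$. For $p\in P$, let $U(p)$ be the largest volume of a chain of $\mathcal{C}$ lying over $p$. Let $U'(p)$ be the largest volume of a companion of such a chain; companions exist by the two claims. The functions $U$ and $U'$ are concave, and upper semicontinuous by compactness. Since $P$ is a polytope, they are continuous \cite[Theorem 10.2]{rockafellar}.

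Let $p=(s,v)$ be any point at which $U'-U$ is minimal, and let $w\in\mathcal{C}$ realize $U(p)$. We show that \emph{$w$ is not ordinary}.

Suppose it is, and let $w'$ realize $U'(p)$. By Claim \ref{room} and Lemma \ref{interior}, applied to the set of companions, $w'$ is positive. So $\partial_j\V(w')=0$ for $2\leq j\leq n'-1$. Since $w'$ starts with $(-v,s)$, the gradient of its volume with respect to $(s,v)$ is
$$g=\bigl(\partial_1\V(w'),\,-\partial_0\V(w')\bigr).$$
By concavity of $\V$, we have $U'(q)\leq U'(p)+g\cdot(q-p)$ for all $q\in P$. The minimality of $U'-U$ at $p$ then gives
$$U(q)\leq U(p)+g\cdot(q-p)\qquad\text{for all }q\in P.$$
In other words, $w$ maximizes $\V-g\cdot(s,v)$ on the whole of $\mathcal{C}$. By Lemma \ref{interior}, $w$ is positive. Being ordinary, it is then an interior point of $\mathcal{C}$. Hence $\partial_j\V(w)=0$ for $2\leq j\leq n-1$, and
$$g=\bigl(-\partial_0\V(w),\,\partial_1\V(w)\bigr).$$
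Lemma \ref{trace} applies to both $w$ and $w'$. In its notation, the two expressions for $g$ say that $y'_0=y_1$ and $y'_1=y_0$. As $w'_0=-w_1$ and $w'_1=-w_0$, we get
$$Y'_0=-\overline{Y_1},\qquad Y'_1=-\overline{Y_0},\qquad\text{and so}\qquad Q(w')=\overline{Q(w)}.$$
This is impossible, since $Q(w)$ and $Q(w')$ both have positive imaginary part.

Thus $w$ is not ordinary, and $U'(p)\geq U(p)$ by Claim \ref{special}. It follows that $U'\geq U$ on all of $P$.

Finally, let $p^\circ=(s^\circ,v^\circ)$. If $U'(p^\circ)>U(p^\circ)$, we are done. Otherwise $p^\circ$ is a minimum point of $U'-U$, so a chain realizing $U(p^\circ)$ is not ordinary. Positivity of $w^\circ$ gives $v^\circ>0$ and $s^\circ<\pi$, and in case (ii) we assumed $s^\circ>v^\circ$. Only situation (a) of Claim \ref{special} is left. So we are in case (i), and the companion built there has a vanishing angle in its first tetrahedron.
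\end{proof}

\section{Undoing the moves}\label{moves}

We now prove Proposition \ref{key}. If $t'$ contains no $\hh$, then $V(t')=0<V(t)$. So assume that $t'$ contains $\hh$, and fix a maximum point of $\V$ on $\Theta(t')$. All its angles are positive. By Fact \ref{gf}, it suffices to find a point of $\Theta(t)$ such that
\begin{equation}\label{goal}
\V>V(t'),\qquad\text{or}\qquad \V\geq V(t')\text{ and some angle vanishes.}
\end{equation}

In the cyclic case we may assume that $t'$ contains at least four letters $\hh$. Indeed, one passes from $t^4$ to $(t')^4$ by four moves, each producing a pattern with at least four letters $\hh$, and $V(t^4)=4V(t)$. This assumption ensures that the stretches of tetrahedra considered below do not overlap themselves.

Chains arise from the maximum point as follows. Suppose that $n\geq1$ consecutive tetrahedra have letters $\ff^{\,n-1}\hh$ and parameters $w_0,\dots,w_n,\delta$. Switching the last one on the right gives the chain $(w_0,\dots,w_n,w_n-\delta)$. Suppose instead that the letters $\ff^{\,n-1}$, with $n\geq2$, run to the end of a linear pattern, with parameters $w_0,\dots,w_{n-1},\pi$. We then use the chain $(w_0,\dots,w_{n-1},\pi,0)$, whose extra tetrahedron has volume zero. In both cases we speak of the chain \emph{issuing from} the first tetrahedron. We use the same term when that tetrahedron has first been switched on the left. The chain is positive and satisfies (\ref{ending}). Replacing it by another chain with the same end does not affect the tetrahedra that come after it.

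\subsection{Move (A)}
Suppose first that $t$ is linear, and that no $\hh$ separates the erased letter from one of the ends. Up to reversing the pattern, $t=\ff\,t'$. Give the new first tetrahedron the middle parameter $\pi$, and keep the other parameters. The new tetrahedron has nonnegative angles, one of which vanishes, and the others are unchanged. So (\ref{goal}) holds.

Otherwise, the move replaces a subword $\hh\,\ff^{\,k+1}\hh$ of $t$ by $\hh\,\ff^{\,k}\hh$. In $t'$, switch the first of these two letters $\hh$ on the left. The chain issuing from it has length $k+2$ and satisfies $w_0<w_1$. Lengthen it by Lemma \ref{lengthen}, and switch both ends back. The result is a point of $\Theta(t)$ satisfying (\ref{goal}).

\subsection{Move (B)}
Let $\Delta$ be the tetrahedron whose letter is $\ff$ in $t'$ and $\hh$ in $t$, and let $(a,b,c)$ be its parameters. By (\ref{angles}), the distance from $\xi$ to $b/2$ is $\frac12|a+c-b|$ for the letter $\ff$, and $\frac12|a-c|$ for the letter $\hh$. Moreover
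$$(a+c-b)^2-(a-c)^2=(2a-b)(2c-b).$$
If this is positive, we keep all parameters. Changing the letter brings $\xi$ closer to $b/2$, so the volume increases strictly.

Otherwise, up to reversing the pattern, $c\leq b/2$. Then $c<\pi$, so $\Delta$ is followed by another tetrahedron, with parameters $(b,c,d)$. Its letter must be $\hh$, because the letter $\ff$ would give it the negative angle $c-\frac12(b+d)$. Switch it on the left. The chain $w$ issuing from it has length at least $2$ and starts with $(-s,v)$, where $s=b-c$ and $v=c$. In particular $s\geq v$.

If $s>v$, replace $w$ by the chain of Proposition \ref{reflect}(ii), which starts with $(-v,s)=(s-b,s)$. Switching back, its first tetrahedron has letter $\hh$ and first two parameters $(b,s)$. By Observation \ref{switch}, the tetrahedron $\Delta$ keeps its angles when it is given the letter $\hh$ and the parameters $(a,b,s)$. We obtain a point of $\Theta(t)$ with $\V>V(t')$.

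If $s=v$, then $c=b/2$. The same parameters then define a point of $\Theta(t)$ with the same angles, so its volume is $V(t')$. It is enough to see that this point is not critical. The chain $w$ satisfies the hypotheses of Lemma \ref{trace}, by maximality in $\Theta(t')$. The equality $y_0=y_1$ would give $Y_0=-\overline{Y_1}$ and make $Q(w)$ real. Since $w$ starts with $(c-b,c)$, the derivative of $\V(w)$ with respect to $c$ is therefore
$$\kappa=\partial_0\V(w)+\partial_1\V(w)=\log(y_0/y_1)\neq0.$$
By maximality in $\Theta(t')$, the volume $T(\frac{a+c}{2},b)$ of $\Delta$ has derivative $-\kappa$ with respect to $c$. With the letter $\hh$, this volume becomes $T(\frac{a+b-c}{2},b)$, whose derivative at $c=b/2$ is $+\kappa$. The total derivative on $\Theta(t)$ is thus $2\kappa\neq0$, and $V(t)>V(t')$.

\subsection{Move (C)}
Let the tetrahedra of $t'$ with letters $\bar x$ and $\bar y$ have parameters $(a,u,v)$ and $(u,v,c)$. Up to reversing the pattern, we may assume $s:=u-v\geq0$.

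Switch the first of these on the right: it now has letter $x$ and parameters $(a,u,s)$. Switch the second on the left: it now has letter $y$ and parameters $(-s,v,c)$. Let $w$ be the chain issuing from the second one, and let $n$ be its length.

Replace $w$ by the chain $w'$ of length $n+1$ given by Proposition \ref{reflect}(i). The first tetrahedron of $w'$ has parameters $(-v,s,w'_2)$. Since $s+v=u$, switching it on the left gives it the letter $\hh$ and the parameters $(u,s,w'_2)$. The other $n$ tetrahedra of $w'$ take the places of those of $w$, beginning with the one of letter $y$.

The letters now read $\cdots x\,\hh\,y\cdots$, with parameters $\dots,a,u,s,w'_2,\dots$. We have thus found a point of $\Theta(t)$, and it satisfies (\ref{goal}) by Proposition \ref{reflect}(i). This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{monotone} and Corollary \ref{extremal}.

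\end{document}
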